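\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\def\sA{{\mathsf A}}
\def\sD{{\mathsf D}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\rH{{\mathrm H}}
\def\Pic{\mathrm{Pic}}
\def\Gal{\mathrm{Gal}}
\def\Cl{\mathrm{Cl}}

\begin{document}
\title{Singular real cubic threefolds and plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the results of Cheltsov, Tschinkel and Zhang on rationality of singular real cubic threefolds from the geometry of one plane quartic, and correct two of their statements.
\end{abstract}

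\maketitle

\section{Introduction}

This note concerns the rationality of singular cubic threefolds $X\subset\bP^4$ over $\bR$. A smooth cubic threefold is irrational already over $\bC$ \cite{CG}. A cubic with a real singular point is a cone or is rational, by projection from that point. We therefore assume that $X$ is geometrically integral and singular, and that
$$
X^{\mathrm{sing}}(\bR)=\emptyset .
$$

Cheltsov, Tschinkel and Zhang \cite{CTZ} studied these cubics one configuration of singularities at a time. They used normal forms, lists of Galois actions, and the computations of class groups and cohomology in \cite{CTZ1}, \cite{CMTZ}. For some configurations they also used a birational model
$$
u_1^2+u_2^2=\Delta,
$$
where $\Delta$ is a plane quartic. Conic bundles with quartic discriminant and related quadric bundles are studied in \cite{BW}, \cite{JJ}, \cite{CTP}, \cite{BP}.

Our observation is that $\Delta$ suffices for all configurations. One local computation gives the singularities of $X$ (Lemma~\ref{lemm:table}), and one exact sequence gives the cohomology (Lemma~\ref{lemm:h1}). After that, each case takes a few lines on lines and conics in the plane. No classification of singular cubics and no result of \cite{CTZ}, \cite{CTZ1}, \cite{CMTZ} is needed.

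Let $\Gamma=\Gal(\bC/\bR)$. For isolated singularities, let $\tilde X\to X$ be a resolution that is an isomorphism over the smooth locus, and put
$$
\rH^1(X):=\rH^1(\Gamma,\Pic(\tilde X_\bC)).
$$
We use the following standard facts:
\begin{itemize}
\item $X$ is rational if it contains a real plane and a disjoint real line;
\item $X$ is not stably rational if $X(\bR)$ is disconnected or $\rH^1(X)\ne0$.
\end{itemize}
As in \cite{CTZ}, two theorems on intermediate Jacobians are quoted. They enter only in Propositions~\ref{prop:2a1} and \ref{prop:22}, respectively.
\begin{itemize}
\item[{\bf(BW)}] If $\Delta$ is a real quartic form defining a smooth plane curve, then $u_1^2+u_2^2=\Delta(s,t,1)$ is not rational over $\bR$ \cite[Section 3.3]{BW}; see also \cite[Theorem 6.10]{KP}.
\item[{\bf(HT)}] A smooth intersection of two real quadrics in $\bP^5$ is rational if and only if it contains a real line \cite{HT}.
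\end{itemize}

Singularities and planes are those of $X_\bC$, unless they are called real. A cubic scroll is a smooth rational normal scroll of degree $3$.

\begin{theo}\label{theo:main}
Over $\bR$, the following hold.
\begin{itemize}
\item Two singular points:
\begin{itemize}
\item $2\sA_1$, $2\sA_2$: $X$ is not rational.
\item $2\sA_3$ with a plane: $X$ is rational if and only if some real line in $X$ misses the plane.
\item $2\sA_5$: $X$ is rational if it contains a real cubic scroll, and is not stably rational otherwise.
\end{itemize}
\item Four singular points:
\begin{itemize}
\item $4\sA_1$ with a plane: as for $2\sA_3$ with a plane.
\item $2\sA_2+2\sA_1$, $4\sA_2$: $X$ is birational to a cubic of type $4\sA_1$ with no plane.
\item $2\sA_3+2\sA_1$ with no plane: as for $2\sA_5$.
\item $2\sA_3+2\sA_1$ with exactly one plane: $X$ is rational.
\item $2\sD_4+2\sA_1$: $X$ is rational if it contains three real planes, and is not stably rational otherwise.
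\end{itemize}
\item Six singular points:
\begin{itemize}
\item $6\sA_1$ with no plane: as for $2\sA_5$.
\item $6\sA_1$ with exactly one plane, $2\sA_2+4\sA_1$: $X$ is rational.
\item $2\sA_3+4\sA_1$: every such cubic has a real singular point, and so is rational.
\end{itemize}
\item Eight or more isolated singular points: the type is $8\sA_1$, and the answer is as for $2\sD_4+2\sA_1$.
\item Non-isolated singularities: $X$ is rational unless $X^{\mathrm{sing}}$ is a conic.
\end{itemize}
In all cases, $X(\bR)$ and $\{\Delta\ge0\}\subset\bP^2(\bR)$ have the same number of connected components.
\end{theo}

The last assertion replaces the separate criteria for disconnectedness in \cite{CTZ}. The cubics with $\rH^1(X)\neq0$ are listed in Proposition~\ref{prop:list}. We also give the examples announced in \cite{CTZ}, with one exception noted below.

We refer to the November 2024 version of \cite{CTZ}, and differ from it in three places.
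\begin{enumerate}
\item It asserts that cubics of type $2\sA_5$ are never stably rational. This is false: its normal form misses a family of rational cubics (Example~\ref{exam:2a5}).
\item Its list of cubics with $\rH^1(X)\ne0$, \cite[Proposition 2.1]{CTZ}, omits the type $2\sA_3+2\sA_1$ (Example~\ref{exam:new}).
\item Its summary announces rational examples of type $2\sA_3+2\sA_1$ with three planes, but its text gives none. We have none either, and we neither prove nor refute that item.
\end{enumerate}

\section{The discriminant}\label{sect:disc}

Fix a singular point $p$ of $X_\bC$. If the singularities are isolated and not all nodes, \emph{take for $p$ one that is not a node}. The line $L$ through $p$ and $\bar p$ is real. Choose real coordinates $x_1,x_2,s,t,z$ such that $L=\{s=t=z=0\}$ and $p,\bar p$ are the zeros on $L$ of
$$
y=x_1-ix_2,\qquad x=x_1+ix_2 .
$$
A bar over a form denotes conjugation of its coefficients in real coordinates.

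The equation of $X$ has degree at most one in each of $x,y$. The coefficient of $xy$ is nonzero, as the real points of $L$ are smooth, so we may take it to be $z$. After adding conjugate linear forms to $x$ and $y$, the equation is
$$
F=xyz+xq+y\bar q+c,\qquad q\in\bC[s,t],\quad c\in\bR[s,t,z].
$$
As in \cite[Section 3]{CTZ}, we have
\begin{equation}\label{eqn:main}
zF=uv-\Delta,\qquad u=xz+\bar q,\quad v=yz+q,\quad \Delta=q\bar q-zc .
\end{equation}
Put $T=X\cap\{z=0\}$ and $\Lambda=\{z=0\}\subset\bP^2_{s,t,z}$. Then $X\setminus T$ is the affine variety $u_1^2+u_2^2=\Delta(s,t,1)$. Its singular points correspond to those of the curve $\Delta$ off $\Lambda$, with the same types and fields of definition.

The tangent hyperplane of $X$ at each real point of $L$ is $z=0$. Hence
\begin{equation}\label{eqn:tangent}
\text{a real line or plane of $X$ that meets $L$ lies in $T$.}
\end{equation}

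Let $g$ be the greatest common divisor of $q$, $\bar q$, $c(s,t,0)$. Let $Z\subset\Lambda$ be its set of zeros, and $k=|Z|$. Each $o\in Z$ spans with $L$ a plane $\Pi_o\subset T$. If $q\ne0$, then $T$ has exactly one other component $T_0$, which has degree $3-\deg g$ and dominates $\Lambda$. A singular point of $X$ on $T$ satisfies $q=\bar q=0$, so it is $p$ or $\bar p$, or lies on some $\Pi_o$.

If $X$ contains the plane $s=z=0$, write $F=zA+sB$. The singular points on this plane are the common zeros of the conics $A$ and $B$, and such a point is a node exactly when the conics are transversal there. So if the singularities are isolated,
\begin{equation}\label{eqn:four}
\text{a plane has at most four singular points, and four iff all are nodes.}
\end{equation}

Apply this to $\Pi_o$, in coordinates with $o=(0:1:0)$, chosen real if $o$ is real. Let $\alpha,\beta$ be the coefficients of $st$ in $q,\bar q$, and let $\mu,\gamma$ be those of $st^2,zt^2$ in $c$. On $\Pi_o$ we have
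\begin{equation}\label{eqn:AB}
A=xy+\gamma t^2,\qquad B=t(\alpha x+\beta y+\mu t),
\end{equation}
and the quadratic part of $\Delta$ at $o$ is
$$
\alpha\beta s^2-\mu sz-\gamma z^2 .
$$
Both $\alpha,\beta$ are nonzero if $q$ has rank $2$, and both vanish otherwise. Thus $A,B$ have a common component exactly when $B=0$, that is, when $s^2\mid g$.

Except in Proposition~\ref{prop:top} and Section~\ref{sect:non}, the singularities of $X$ are now isolated. Then $g$ is squarefree and $T$ is reduced.

\subsection*{Singularities}

\begin{lemm}\label{lemm:table}
The quartic $\Delta$ is reduced. The singularities of $X$ on $T$, and of $\Delta$ on $\Lambda$, are as follows, where $\sA_0$ is a smooth point.
$$
\begin{array}{|c|c|c|c|}
\hline
\text{rank of } q& k& X \text{ on } T&\Delta\text{ on }\Lambda\\\hline
2&0,1,2&(2+2k)\sA_1&k\sA_1\\
1&0&2\sA_n,\ n\ge2&2\sA_{n-2}\\
1&1&2\sA_3&\sA_1\\
0&3&2\sD_4&3\sA_1\\\hline
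\end{array}
$$
The real singular points of $\Delta$ are the real points of $Z$, and they are nodes with real branches.
\end{lemm}

\begin{proof}
In the chart $x=1$ we have $F=y(z+\bar q)+q+c$. Taking $z'=z+\bar q$ as a coordinate and translating $y$ gives
$$
F=y'z'+\varphi(s,t),\qquad \varphi=q+c(s,t,-\bar q).
$$
So $p$ has the type of the curve singularity $\varphi$.

Let $o\in Z$ and $\delta=\mu^2+4\alpha\beta\gamma$. This is the discriminant of the quadratic part of $\Delta$ at $o$. It is also that of the intersection of $A$ with the line $\alpha x+\beta y+\mu t=0$.

If $q$ has rank $2$, then $p$ is a node, so all singular points are nodes. The line then meets $A$ in two further nodes, and $\delta\ne0$. For real $o$ we have $\beta=\bar\alpha$, and the fact that these nodes are not real reads $\delta>0$. If $q$ has rank less than $2$, then $B=\mu t^2$, so there are no further singular points on $\Pi_o$, and $\delta=\mu^2\neq0$. In both cases $o$ is a node of $\Delta$, with real branches if $o$ is real.

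If $q=0$, then $\Delta=-zc$ is singular on $\Lambda$ only at $Z$, and $\varphi$ is a squarefree cubic form. This is the last row. If $q\ne0$, the singular points of $\Delta$ on $\Lambda$ are the multiple zeros of $q\bar q$ at which $c$ vanishes. In rank $2$ these are the points of $Z$, which gives the first row.

Finally, let $q=\kappa s^2$ and $o=(0:1:0)$. There are three cases.
\begin{itemize}
\item If $c(o)\ne0$, then $\varphi$ is a cusp and $\Delta$ is smooth along $\Lambda$.
\item If $c(o)=0$ and $o$ is real, then $Z=\{o\}$. Up to terms of higher order for the weights $(2,1)$, we have $\varphi=\kappa s^2+\mu st^2$, of type $\sA_3$.
\item If $c(o)=0$ and $o$ is not real, then $Z=\emptyset$. Choose $t$ with $\bar q=t^2$. Then $\varphi(st,t)=t^2\Delta(s,1,-t)$. So the germ of $\Delta$ at $o$ is the blowup of the $\sA_n$-singularity $\varphi$, and has type $\sA_{n-2}$.
\end{itemize}
Off $\Lambda$, the singular points of $\Delta$ are isolated and not real.
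\end{proof}

\begin{rema}\label{rema:converse}
Conversely, take a reduced real quartic $\Delta$, a real line $\Lambda$ containing its real singular points, and a factorization $\Delta|_\Lambda=q\bar q$. Then \eqref{eqn:main} defines a cubic. Suppose that $q,\bar q$ are coprime, or that $q$ has rank at most $1$ and $g$ is squarefree. Then $p,\bar p$ are the only singular points on $T$. The lemma applies, since the choice of $p$ was used only for $q$ of rank $2$ and $k>0$.
\end{rema}

\begin{lemm}\label{lemm:quartic}
Every line in $\Delta$ is real. The curve $\Delta$ is not a union of four lines, so it has at most five singular points. If $Z$ has no real point, then $\Delta$ is one of the following:
\begin{itemize}
\item smooth, or irreducible of type $2\sA_1$ or $2\sA_2$;
\item a union of two smooth conics, of type $4\sA_1$ or $2\sA_3$.
\end{itemize}
\end{lemm}

\begin{proof}
A nonreal line meets its conjugate in a real point with nonreal branches. Four real lines would give six real nodes, whereas $k\le3$. A real line meets the residual cubic in a real point. So if $Z$ has no real point, then $\Delta$ contains no line, and its singular points come in conjugate pairs. The list follows from the genus formula and B\'ezout's theorem.
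\end{proof}

\subsection*{Planes and rationality}
Call $\Delta$ a \emph{norm} if $\Delta=Q\bar Q$ for a complex quadratic form $Q$. This holds when $\Delta$ consists of two conjugate conics, because $\Delta\ge0$ on $\Lambda$.

\begin{lemm}\label{lemm:planes}
If $\Delta$ is irreducible, every plane of $X_\bC$ lies in $T$. In general, the real planes outside $T$ correspond bijectively to the forms $Q$ with $\Delta=Q\bar Q$ and $Q|_\Lambda=q$.
\end{lemm}

\begin{proof}
A plane outside $T$ that meets $L$ projects onto a line. Over this line the conics $uv=\Delta$ are reducible, so it is a component of $\Delta$. Such a plane is not real, by \eqref{eqn:tangent}. A plane disjoint from $L$ is given by $x=m'$, $y=m$, with $m,m'$ linear in $s,t,z$. It lies in $X$ if and only if $\Delta=(zm'+\bar q)(zm+q)$, and it is real if and only if $m'=\bar m$.
\end{proof}

\begin{lemm}\label{lemm:rat}
The cubic $X$ is rational in each of these cases:
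\begin{enumerate}
\item[(a)] $\Delta$ is a norm;
\item[(b)] $Z$ has two real points, and $X$ has a singular point off $T$;
\item[(c)] $X_\bC$ contains exactly one plane, and has a singular point off it;
\item[(d)] $p$ has type $\sA_2$ and $\Delta$ is reducible.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) The equation becomes $(u/\bar Q)(v/Q)=1$, so $X$ is birational to the product of $\bA^2$ and a circle.

In (b) and (c), let $N\subset X$ be the real line through the given singular point and its conjugate.

(b) By \eqref{eqn:tangent}, $N$ misses $L$. It meets $T$ in one point, so it misses one of the two real planes through $L$.

(c) The plane is real. If $N$ met it, the two would span a hyperplane. The residual quadric in this hyperplane would be singular at two points of $N$, and would give a second plane.

(d) Here $k=0$, so $\Delta$ consists of two conics. They do not meet on $\Lambda$, and $\Delta|_\Lambda=l^2\bar l^2$ for a linear form $l$. So they restrict to the nonproportional forms $l^2$ and $\bar l^2$. They are therefore conjugate, and (a) applies.
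\end{proof}

\subsection*{Topology}

\begin{prop}\label{prop:top}
For arbitrary singularities, the connected components of $X(\bR)$ correspond bijectively to those of $\{\Delta\ge0\}\subset\bP^2(\bR)$.
\end{prop}

\begin{proof}
The strict transform $\hat X$ of $X$ in the blowup of $\bP^4$ along $L$ is given by
$$
xyz+w(xq+y\bar q)+w^2c=0
$$
in a $\bP^2_{x,y,w}$-bundle over $\bP^2_{s,t,z}$. The fibers of $\hat X(\bR)\to X(\bR)$ are points or circles. A fiber of $\hat X(\bR)\to\bP^2(\bR)$ is the zero set of a real ternary quadratic form, so it is connected or empty.

This fiber is nonempty exactly where $\Delta\geq0$. For $z\ne0$, its equation is $|xz+w\bar q|^2=w^2\Delta$. For $z=0$, it contains $w=0$, and $\Delta=|q|^2$. Finally, a continuous surjection of compact Hausdorff spaces with connected fibers is bijective on components.
\end{proof}

The same proof applies to the projection from a real plane. It identifies the components of $X(\bR)$ with those of the subset of $\bP^1(\bR)$ over which the residual quadric has real points. This is the form of the criterion that \cite{CTZ} works out in coordinates.

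\section{Cohomology}\label{sect:coho}

The following corrects \cite[Proposition 2.1]{CTZ}.

\begin{prop}\label{prop:list}
The group $\rH^1(X)$ is $\bZ/2$ in the following cases, and is zero in all others:
\begin{enumerate}
\item $X$ has type $2\sA_5$, $2\sA_3+2\sA_1$ or $6\sA_1$, and contains no plane and no real cubic scroll;
\item $X$ has type $2\sD_4+2\sA_1$ or $8\sA_1$, and contains only one real plane.
\end{enumerate}
\end{prop}

For $6\sA_1$, having no plane is equivalent to the condition in \cite{CTZ} that the nodes be in linearly general position. Indeed, a plane contains four nodes, by \eqref{eqn:four}. Conversely, a hyperplane section through five nodes is reducible: an irreducible cubic surface has at most four singular points or is singular exactly along a line, and no three nodes are collinear.

The proof rests on the next lemma. It uses the standard method of units and divisors on an open set, as in \cite{CTS}. For one cubic of type $2\sD_4+2\sA_1$, the Brauer class appears in \cite{CTP}.

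\begin{lemm}\label{lemm:h1}
If $\Delta$ is a product of two real quadratic forms with no common real zero, then $\rH^1(X)=\bZ/2$. Otherwise $\rH^1(X)=0$.
\end{lemm}

\begin{proof}
Conjugation permutes the exceptional divisors of $\tilde X_\bC$ freely. They span the kernel of $\Pic(\tilde X_\bC)\to\Cl(X_\bC)$, which is thus a free $\bZ[\Gamma]$-module. Hence $\rH^1(X)=\rH^1(\Gamma,\Cl(X_\bC))$.

By \eqref{eqn:main}, the open set $\{z\Delta\ne0\}\subset X_\bC$ is $\bG_m\times(\bA^2\setminus\Delta)$. It has trivial class group. Its group $M$ of units modulo constants has a basis consisting of $u/z^2$ and the $\Delta_i/z^{\deg\Delta_i}$, where the $\Delta_i\ne\Lambda$ are the components of $\Delta$. We get an exact sequence
\begin{equation}\label{eqn:seq}
0\to M\to P\to\Cl(X_\bC)\to0,
\end{equation}
where $P$ is the permutation module on the boundary divisors. Therefore
$$
\rH^1(X)=\ker\bigl(\rH^2(\Gamma,M)\to\rH^2(\Gamma,P)\bigr),
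$$
and $\rH^2$ is the group of invariants modulo norms.

Conjugation sends $u$ to $\Delta/u$, so an invariant element of $M$ does not involve $u$. Each class in $\rH^2(\Gamma,M)$ is thus represented by $f/z^{\deg f}$, where $f$ is a product of distinct real components of $\Delta$. The class is trivial exactly when $f$ contains none or all of the real $\Delta_i$. It lies in the kernel exactly when $f/z^{\deg f}$ has even order along each real boundary divisor.

Conjugation sends the divisor $u=\Delta_i=0$ to $v=\bar\Delta_i=0$. So the real boundary divisors are $T_0$, if $q\ne0$, and the $\Pi_o$ with $o$ real. The orders of $f/z^{\deg f}$ along them are
$$
-\deg f\qquad\text{and}\qquad \mathrm{mult}_of-\deg f .
$$
For the second, note that $z$ has order one along $\Pi_o$, and that $s/z=-A/B$ is nonconstant on it.

We may assume that $\deg f$ is even. This is forced if $q\ne0$. If $q=0$, then $z$ divides $\Delta$, and we can multiply or divide $f$ by $z$. The class is trivial if $\deg f$ is $0$ or $4$. It is nontrivial if $\deg f=2$, since all components of a real quadratic factor of $\Delta$ are real, by Lemma~\ref{lemm:quartic}.

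The remaining condition is that $\mathrm{mult}_of$ be even at each real node $o$. This says that $f$ and $\Delta/f$ have no common real zero. These two forms give the same class. As $\Delta$ is not four lines, it has at most one such splitting.
\end{proof}

\begin{lemm}\label{lemm:conics}
If $k=0$ and $\Delta$ consists of two real conics, then $\rH^1(X)=\bZ/2$, and $X$ contains no plane and no real cubic scroll.
\end{lemm}

\begin{proof}
The first claim follows from Lemma~\ref{lemm:h1}. Let $D_i$ be the boundary divisor $u=\Delta_i=0$, and let $H$ be the class of $T$. The relations in \eqref{eqn:seq} are
$$
D_1+\bar D_1=D_2+\bar D_2=D_1+D_2=2H .
$$
So $\Cl(X_\bC)=\bZ H\oplus\bZ D_1$, with $\deg D_1=3$, and its invariant part is $\bZ H$. Hence all surfaces have degree divisible by $3$, and a real surface of degree $3$ lies in a hyperplane.
\end{proof}

\begin{prop}\label{prop:scroll}
Let $X$ have type $2\sA_5$, or type $2\sA_3+2\sA_1$ or $6\sA_1$ with no plane. If $X$ contains a real cubic scroll, it is rational. Otherwise $\rH^1(X)=\bZ/2$.
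\end{prop}

\begin{proof}
By Lemma~\ref{lemm:table}, $k=0$ and $\Delta$ has type $2\sA_3$ or $4\sA_1$. So $\Delta$ consists of two conics. If they are real, apply Lemma~\ref{lemm:conics}. Otherwise $\Delta=Q\bar Q$ and $X$ is rational. It remains to find a real scroll in this case.

Neither $Q|_\Lambda$ nor $\bar Q|_\Lambda$ is proportional to $q$. For $2\sA_5$ this holds because they have rank $2$ and $q$ has rank $1$; in the other cases it holds by Lemma~\ref{lemm:planes}. Since $Q\bar Q|_\Lambda=q\bar q$, we may multiply $Q$ by a constant of modulus one so that
$$
q=ab,\qquad Q|_\Lambda=a\bar b,
$$
where neither of the linear forms $a,b$ is proportional to a real one. The section $u=\bar Q$, $v=Q$ is the real map
$$
(x:y:s:t:z)=(\bar Q-\bar q:Q-q:sz:tz:z^2).
$$
On $\Lambda$, the first two entries are $\bar a(b-\bar b)$ and $-a(b-\bar b)$. So the five entries form a basis of the conics through the point $z=b-\bar b=0$, and the image is a cubic scroll.
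\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:list}]
Propositions~\ref{prop:scroll}, \ref{prop:2d4} and \ref{prop:8} compute $\rH^1(X)$ for the listed types, and do not use the present statement. Conversely, let $\Delta$ split as in Lemma~\ref{lemm:h1}. We go through Lemma~\ref{lemm:table}.
\begin{itemize}
\item If $k=0$, then $p$ is not of type $\sA_2$, by Lemma~\ref{lemm:rat}(d). So the type is $6\sA_1$, $2\sA_3+2\sA_1$ or $2\sA_5$, and Lemma~\ref{lemm:conics} gives (1).
\item If $k>0$ and $q$ has rank $2$, then $\Delta$ has at least four nodes and $X$ at least seven. The type is $8\sA_1$, by Proposition~\ref{prop:8}.
\item If $k=1$ and $q$ has rank $1$, both factors vanish at the real point $\Delta\cap\Lambda$, which is excluded.
\item If $q=0$, then $c$ is reducible without real singular points. So it is a line and a conic meeting in two points, and the type is $2\sD_4+2\sA_1$.\qedhere
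\end{itemize}
\end{proof}

In the examples we write $r=s^2+t^2$.

\begin{exam}\label{exam:2a5}
For $e=\pm1$ and $b^2+4e\ne0$, consider
$$
(x_1^2+x_2^2)z+2x_1(s^2-t^2)+4x_2st+bzr+ez^3=0 .
$$
Here $q=(s-it)^2$ and $\Delta=r^2-brz^2-ez^4$. This is a pair of smooth conics, tangent at two conjugate points of $\Lambda$, so the type is $2\sA_5$. The normal form in \cite{CTZ} has $e=1$; then the conics are real, and $X$ is not stably rational.

If $e=-1$ and $|b|<2$, the conics are conjugate and \emph{$X$ is rational}. For $b=0$, one checks directly that $x_1=2t^2$, $x_2=1-2st$, $z=1$ is a section of the conic bundle.
\end{exam}

\begin{exam}\label{exam:new}
The cubic
$$
(x_1^2+x_2^2)z+2x_1(s^2-t^2)+4x_2st=(s+2z)r+(s+z)z^2
$$
has $q=(s-it)^2$ and $\Delta=(r+z^2)(r+sz+z^2)$. These real conics meet in four nonreal points, two of them on $\Lambda$. So the type is $2\sA_3+2\sA_1$, and $\rH^1(X)=\bZ/2$.
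\end{exam}

\section{Two singular points}

\subsection*{$2\sA_1$ and $2\sA_2$-singularities}

\begin{prop}\label{prop:2a1}
Cubics of type $2\sA_1$ or $2\sA_2$ are not rational.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:table}, $\Delta$ is smooth. Apply {\bf(BW)}.
\end{proof}

\subsection*{$2\sA_3$-singularities with a plane}
We treat $4\sA_1$ at the same time. The unprojection is the one used in \cite{CTZ}.

\begin{prop}\label{prop:22}
Let $X$ have type $2\sA_3$ or $4\sA_1$ and contain a plane $\Pi$. Then $\Pi$ is unique, and $X$ is rational if and only if it contains a real line disjoint from $\Pi$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemm:table}, $k\le1$ and $\Delta$ has $2-k$ nodes and no other singularities. So $\Delta$ is irreducible, and all planes lie in $T$. Hence $k=1$ and $\Pi=\Pi_o=\{s=z=0\}$. This plane is real and contains all singular points. Put
$$
V=\{A+ws=B-wz=0\}\subset\bP^5 .
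$$
The set $C=V\cap\{s=z=0\}$ is a curve, the cone over $X^{\mathrm{sing}}$. Projection from its vertex identifies $V\setminus C$ with $X\setminus\Pi$.

The threefold $V$ is smooth at the vertex. If it were singular at another point of $C$, the identity $F=z(A+ws)+s(B-wz)$ would show that $F$ has quadratic part of rank at most $2$ at a singular point of $X$. This does not happen at an $\sA_n$-point, so $V$ is smooth.

If $X$ is rational, then $V$ contains a real line, by {\bf(HT)}. The lines on $V$ form a smooth geometrically connected surface, and finitely many pass through each point \cite{Reid}. So the real lines are Zariski dense in this surface, and one of them misses $C$. Its image misses $\Pi$. The converse is the standard construction.
\end{proof}

\subsection*{$2\sA_3$, $2\sA_4$, $2\sA_5$ and $2\sD_4$-singularities}
The type $2\sA_5$ is settled by Proposition~\ref{prop:scroll}. For $2\sA_3$ with no plane and for $2\sA_4$, see Example~\ref{exam:family}.

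\begin{exam}\label{exam:2d4}
The cubic $xyz-z^3+s(s^2-t^2)=0$, taken from \cite{CTZ}, has type $2\sD_4$. It is rational, since the line $x_1-z=x_2=s=0$ misses the plane $z=s-t=0$.

Now put
$$
E=(s-z)(s-2z)(s-3z)-zt^2 .
$$
The cubic $xys=E$ also has type $2\sD_4$, with $\Lambda=\{s=0\}$ and $\Delta=sE$. The oval of $E$ over $1\le s/z\le2$ bounds one component of $\{\Delta\ge0\}$, and $\Lambda$ lies in another. So $X(\bR)$ is disconnected.
\end{exam}

\section{Four singular points}

\subsection*{$4\sA_1$, $2\sA_2+2\sA_1$ and $4\sA_2$-singularities}
Here it suffices to move the line $\Lambda$.

\begin{prop}
A cubic of type $2\sA_2+2\sA_1$ or $4\sA_2$ is birational over $\bR$ to one of type $4\sA_1$ with no plane.
\end{prop}

\begin{proof}
The point $p$ has type $\sA_2$, so $\Delta$ is irreducible of type $2\sA_1$ or $2\sA_2$. There is a real line on which $\Delta>0$. Indeed, if $\Lambda$ is not one, we may write $\Delta=s^4-zc$ with $c(0,1,0)\ne0$. Then the line $z=\varepsilon t$ works, for small $\varepsilon$ of sign opposite to $c(0,1,0)$.

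Move this line slightly to a real line $\Lambda'$ transversal to $\Delta$. Then $\Delta|_{\Lambda'}=q'\bar q'$, with $q'$ of rank $2$ and coprime to $\bar q'$. Remark~\ref{rema:converse} gives a cubic with the same quartic $\Delta$, hence birational to $X$. It has no plane, by Lemma~\ref{lemm:planes}, and its singularities are $2\sA_1$ together with those of $\Delta$. Thus $2\sA_2+2\sA_1$ becomes $4\sA_1$, and $4\sA_2$ becomes $2\sA_2+2\sA_1$. In the second case, repeat.
\end{proof}

\begin{exam}\label{exam:family}
For small general $\varepsilon$, put
$$
\Delta=(r\pm2z^2)^2-z^4+\varepsilon z^2h,\qquad h=s^2\ \text{ or }\ h=sz .
$$
By Bertini's theorem, $\Delta$ is singular only at the two points $r=z=0$. They are nodes for $h=s^2$ and cusps for $h=sz$. For $\varepsilon=0$ the real curve is smooth, and $\{\Delta\ge0\}$ has one component for the sign $+$ and two for the sign $-$. This persists for small $\varepsilon$.

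Remark~\ref{rema:converse} now gives cubics with no plane, with connected and with disconnected real locus, of the following types:
\begin{itemize}
\item $2\sA_3$ and $2\sA_4$, for $\Lambda=\{z=0\}$ and $q=(s-it)^2$;
\item $4\sA_1$ and $2\sA_2+2\sA_1$, for a general nearby line $\Lambda$;
\item $4\sA_2$, for $h=sz$ and $\Lambda=\{z=\varepsilon s\}$, where $\Delta|_\Lambda=(l\bar l)^2$ and $q=l^2$.
\end{itemize}
\end{exam}

\subsection*{$2\sA_3+2\sA_1$-singularities}
The case with no plane is Proposition~\ref{prop:scroll}.

\begin{prop}
A cubic of type $2\sA_3+2\sA_1$ with exactly one plane is rational.
\end{prop}

\begin{proof}
By \eqref{eqn:four}, some singular point is off the plane. Apply Lemma~\ref{lemm:rat}(c).
\end{proof}

\begin{exam}
Take $\Delta=sE$ from Example~\ref{exam:2d4}, now with $\Lambda=\{z=0\}$ and $q=s^2$. We get the cubic
$$
xyz+s^2(x+y)+s(6s^2-11sz+6z^2+t^2)=0 .
$$
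It has type $2\sA_3+2\sA_1$, three planes in the hyperplane $s=0$, and disconnected real locus.
\end{exam}

\subsection*{$2\sD_4+2\sA_1$-singularities}

\begin{prop}\label{prop:2d4}
A cubic of type $2\sD_4+2\sA_1$ either has three real planes and is rational, or has one real plane and $\rH^1(X)=\bZ/2$.
\end{prop}

\begin{proof}
Here $q=0$ and the cubic curve $c$ has two conjugate nodes. So $\Delta=z\ell Q$, with a real line $\ell$ and a real conic $Q$ meeting in nonreal points. As $\Delta$ is not a norm, the real planes are the $\Pi_o$ with $o$ a real zero of $\ell Q$ on $\Lambda$.

If $Q$ has real zeros on $\Lambda$, there are three, and Lemma~\ref{lemm:rat}(b) applies. Otherwise there is one, and Lemma~\ref{lemm:h1} applies to $z\ell$ and $Q$.
\end{proof}

\section{Six singular points}

The type $6\sA_1$ with no plane is covered by Proposition~\ref{prop:scroll}.

\begin{prop}
Cubics of type $6\sA_1$ with exactly one plane, and cubics of type $2\sA_2+4\sA_1$, are rational. A real cubic of type $2\sA_3+4\sA_1$ has a real singular point.
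\end{prop}

\begin{proof}
In the first case, use \eqref{eqn:four} and Lemma~\ref{lemm:rat}(c). In the second, $\Delta$ has four nodes, so it is reducible, and Lemma~\ref{lemm:rat}(d) applies.

Suppose that $X$ has type $2\sA_3+4\sA_1$ and no real singular point. If $k=0$, then $\Delta$ has six nodes, contrary to Lemma~\ref{lemm:quartic}. If $k=1$, it has five nodes and hence three components. Each of them passes through the single point $\Delta\cap\Lambda$, which is impossible for a node.
\end{proof}

\begin{exam}
For $a\ne0,4$, the cubic
$$
x_1x_2x_3+x_0(x_1^2+x_2^2+x_3^2+x_4^2-ax_0^2)=0,
$$
a special case of a normal form in \cite{CTZ}, has six nonreal nodes and three planes in $x_0=0$. For $a=5$ it is rational, since the line $x_1+2x_0=x_2-x_3=x_4-x_0=0$ misses the plane $x_0=x_2=0$. For small $a>0$ its real locus is disconnected, since one component is a small sphere around $(1:0:0:0:0)$.
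\end{exam}

\section{Eight singular points}

\begin{prop}\label{prop:8}
If $X$ has more than six isolated singular points, it has type $8\sA_1$. It then either has three real planes and is rational, or has one real plane and $\rH^1(X)=\bZ/2$.
\end{prop}

\begin{proof}
The number of singular points of $X$ is even, and $\Delta$ has $n\le5$ singular points. So we are in the first row of Lemma~\ref{lemm:table}, and $X$ has $2+k+n\le9$ nodes. Hence it has eight, and $(k,n)$ is $(1,5)$ or $(2,4)$. We count real planes with Lemma~\ref{lemm:planes}.
\begin{itemize}
\item Let $k=1$. Then $\Delta$ consists of a conic and two lines. The lines are real, so they meet in the only real node. Lemma~\ref{lemm:h1} gives $\rH^1(X)=\bZ/2$. As $\Delta$ is not a norm, $\Pi_o$ is the only real plane.
\item Let $k=2$, with both points of $Z$ real. Then $T$ consists of three real planes. There are no others, since $\Delta$ changes sign. Lemma~\ref{lemm:rat}(b) shows that $X$ is rational.
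\item Let $k=2$, with the points of $Z$ conjugate. Then $T_0$ is the only real plane in $T$, and $\Delta$ consists of two conics through $Z$. If they are real, there is no other real plane and $\rH^1(X)=\bZ/2$. If they are conjugate, $X$ is rational. In this case each conic has a unique equation $Q$ with $Q|_\Lambda=q$, which gives two more real planes.\qedhere
\end{itemize}
\end{proof}

In particular, every real form of the Segre cubic has a real node and is rational, which recovers a result of \cite{Avilov}.

\section{Non-isolated singularities}\label{sect:non}

\begin{prop}
If $X$ has non-isolated singularities and is not rational, then $X^{\mathrm{sing}}$ is a smooth conic without real points.
\end{prop}

\begin{proof}
Let $p$ be any singular point. Suppose that $X\setminus T$ has infinitely many singular points. Then $\Delta$ has a multiple component other than $\Lambda$, and this is not a real line. So $\Delta=\pm Q^2$, with $Q$ a real quadratic form not divisible by $z$. Restriction to $\Lambda$ shows that the sign is $+$. Then $X$ is rational, as in Lemma~\ref{lemm:rat}(a).

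Thus the positive-dimensional part of $X^{\mathrm{sing}}$ lies in $T$. By \eqref{eqn:AB}, it is the conic $xy+\gamma t^2=0$ in $\Pi_o$, where $o$ is the unique multiple zero of $g$. This conic is real and has no real point, so it is smooth. It passes through $p$. As $p$ was arbitrary, it is all of $X^{\mathrm{sing}}$.
\end{proof}

\begin{exam}
The cubics $z(x_1^2+x_2^2+t^2)=s^3\pm sz^2$ are singular along such a conic; compare \cite{CTP}. By Proposition~\ref{prop:top}, the real locus is connected for the sign $+$ and disconnected for the sign $-$.
\end{exam}

This completes the proof of Theorem~\ref{theo:main}.

\begin{thebibliography}{CMTZ}

\bibitem[Av]{Avilov}
A. Avilov, \emph{On forms of the Segre cubic}, Math. Notes 107 (2020), 3--9.

\bibitem[BP]{BP}
O. Benoist and A. Pirutka, \emph{On the rationality of some real threefolds}, J. Inst. Math. Jussieu 25 (2026), 1555--1577.

\bibitem[BW]{BW}
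O. Benoist and O. Wittenberg, \emph{The Clemens--Griffiths method over non-closed fields}, Algebr. Geom. 7 (2020), 696--721.

\bibitem[CG]{CG}
C. H. Clemens and P. Griffiths, \emph{The intermediate Jacobian of the cubic threefold}, Ann. of Math. 95 (1972), 281--356.

\bibitem[CMTZ]{CMTZ}
I. Cheltsov, L. Marquand, Yu. Tschinkel and Zh. Zhang, \emph{Equivariant geometry of singular cubic threefolds, II}, arXiv:2405.02744.

\bibitem[CTP]{CTP}
J.-L. Colliot-Th\'el\`ene and A. Pirutka, \emph{Certaines fibrations en surfaces quadriques r\'eelles}, arXiv:2406.00463.

\bibitem[CTS]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc, \emph{La descente sur les vari\'et\'es rationnelles, II}, Duke Math. J. 54 (1987), 375--492.

\bibitem[CTZ]{CTZ}
I. Cheltsov, Yu. Tschinkel and Zh. Zhang, \emph{Rationality of singular cubic threefolds over $\bR$}, arXiv:2411.14379.

\bibitem[CTZ1]{CTZ1}
I. Cheltsov, Yu. Tschinkel and Zh. Zhang, \emph{Equivariant geometry of singular cubic threefolds}, Forum Math. Sigma 13 (2025), e9.

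\bibitem[HT]{HT}
B. Hassett and Yu. Tschinkel, \emph{Rationality of complete intersections of two quadrics over nonclosed fields}, with an appendix by J.-L. Colliot-Th\'el\`ene, Enseign. Math. 67 (2021), 1--44.

\bibitem[JJ]{JJ}
L. Ji and M. Ji, \emph{Rationality of real conic bundles with quartic discriminant curve}, arXiv:2208.08916.

\bibitem[KP]{KP}
A. Kuznetsov and Yu. Prokhorov, \emph{Rationality over non-closed fields of Fano threefolds with higher geometric Picard rank}, arXiv:2103.02934.

\bibitem[Re]{Reid}
M. Reid, \emph{The complete intersection of two or more quadrics}, Ph.D. thesis, Cambridge, 1972.

\end{thebibliography}

\end{document}
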